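\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\Op}{\mathrm{Op}}
\begin{document}

\begin{center}
{\large\bf On the exact reduction of the measured polarized\\
structure functions to a common $Q^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the QCD evolution equations with data given along curves $Q^2(x)$. We prove, through next-to-next-to-leading order, that $g_1$ of one target on three non-intersecting curves determines $g_1(x,Q_0^2)$ and the polarized gluon density uniquely and stably. Two curves do not suffice, while for $g_1^p-g_1^n$ one does. The reduction to $Q_0^2$ is given by a convergent series, with no fit and no model of the gluon. The Bjorken and Ellis-Jaffe integrals above any $x_0$ become weighted integrals of the uncorrected data, with calculable weights and minimal variance.
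\end{abstract}

The structure function $g_1$ has been measured on protons, deuterons and neutrons by several generations of experiments \cite{COMPASS,Nocera}, and its first moments test the Bjorken and Ellis-Jaffe sum rules. A moment is an integral at constant $Q^2$, but a fixed-target experiment gives $g_1$ essentially along a curve $Q^2(x)$. Early analyses bridged this gap by treating the asymmetry $A_1$ as independent of $Q^2$ \cite{const}. Altarelli, Nason and Ridolfi \cite{ANR} replaced that assumption by a leading-order (LO) evolution step, linear in the displacement. Their correction needs a fit to the uncorrected points and a model of the polarized gluon density, for which they compared two extreme choices. Since then, QCD fits have reached next-to-leading order (NLO) \cite{ABFR,COMPASS} and next-to-next-to-leading order (NNLO) \cite{NNLO}. The data are still moved in $Q^2$ by means of a parametrization of the parton densities.

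Several approaches lessen this dependence. Physical evolution equations eliminate the densities \cite{phys}, and truncated or weighted moments avoid the small-$x$ region \cite{trunc}, but both start from information at constant $Q^2$. Perfect data in a two-dimensional region of $x$ and $Q^2$ were argued in ref.~\cite{LSS} to fix all the densities in $g_1^{p,n}$. Matrix discretizations have been developed for non-parametric analyses \cite{matrix}. Recently the unpolarized global analysis was formulated as a linear inverse problem, with existence and uniqueness left open \cite{Hanninen}. We know of no result that says how many curves are needed, or that gives the reduction from curves in exact form.

In this letter we obtain both. The fit, the gluon model and the linearization of ref.~\cite{ANR} are all removed. We work at leading twist, with three flavours and a known coupling.

We set $y=\ln(1/x)$ and $t=\ln Q^2$, and consider $y<Y=\ln(1/x_0)$. Let
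\begin{equation}
f=xg_1,\quad q=x\Big(\frac{\iota}{12}\Delta q_3+\frac1{36}\Delta q_8\Big),\quad
\Sigma=\frac x9\Delta\Sigma,\quad G=\frac x9\Delta g ,
\end{equation}
where $\Delta q_3=\Delta u-\Delta d$ and $\Delta q_8=\Delta u+\Delta d-2\Delta s$. The isospin label is $\iota=1,0,-1$ for $p$, $d=(p+n)/2$ and $n$. All these functions vanish for $y<0$. For the moments $\hat f(N)=\int e^{-Ny}f\,dy$, so that the first moment of $g_1$ is at $N=0$, we have (omitting the hats)
\begin{gather}
\dot q=\gamma_{ns}q,\qquad
\dot\Sigma=(\gamma_{ns}+\gamma_{ps})\Sigma+\gamma_{qg}G,\qquad
\dot G=\gamma_{gq}\Sigma+\gamma_{gg}G,\label{evol}\\
f=C_{ns}(q+\Sigma)+C_{ps}\Sigma+C_gG .
\end{gather}

We need the following known properties of the $\overline{\rm MS}$ kernels at N$^n$LO, $n=0,1,2$ \cite{AP,NLO,MVV,ZvN}. With $L=\ln N$,
\begin{align}
\gamma_{ns}&=-A_qL+O(1), & \gamma_{gg}&=-\tfrac94A_qL+O(1),\nonumber\\
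\gamma_{qg}&=\frac{L^{2n}}{N}\big[k_{qg}+O(1/L)\big], &
\gamma_{gq}&=\frac{L^{2n}}{N}\big[k_{gq}+O(1/L)\big],\label{large}\\
C_{ns}&=L^{2n}\big[k_C+O(1/L)\big], &
C_g&=O\Big(\frac{L^{2n}}N\Big),\quad \gamma_{ps},C_{ps}=O\Big(\frac{L^{2n}}{N^2}\Big).\nonumber
\end{align}
Here $A_q>0$ is the cusp anomalous dimension and $k_C=(C_F\as/2\pi)^n/n!$. The coefficients $k_{qg}$ and $k_{gq}$ are non-zero multiples of $(C_A-C_F)^n\as^{n+1}$. At LO, $C_g=C_{ps}=\gamma_{ps}=0$. The $x$-space kernels are analytic for ${\rm Re}\,y>0$. By rotating the integration path, eqs.~(\ref{large}) therefore hold in a sector $|N|\ge R$, $|\arg N|\le5\pi/6$. They can be differentiated in $t$, since all quantities are polynomials in $\as(t)$. We stay in a finite interval of $t$ where $\as$ is smooth and positive.

Let $H^s$ be the space of restrictions to $y<Y$ of Sobolev distributions of order $s$ supported in $y\ge0$, with norm $\|\cdot\|_s$. Thus $H^0=L^2(0,Y)$. By a solution we mean a solution of eqs.~(\ref{evol}) whose initial values lie in some $H^s$. Its data on three smooth curves $t_1(y)<t_2(y)<t_3(y)$, $0\le y\le Y$, are
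\begin{equation}
h_i(y)=f(y,t_i(y)).
\end{equation}
For the common scale $t_0=\ln Q_0^2$ we define $\theta(t)=\int_{t_0}^tA_q\,dt'$, $\theta_i(y)=\theta(t_i(y))$ and
\begin{equation}
\mu=\max_{i,y}\Big[\theta_i+\tfrac54\max(0,\theta_1)\Big],\qquad
\eta=\max_{i,j,y}\,(\theta_i-\theta_j).\label{mueta}
\end{equation}
Let $u(N,t)$ be the row vector that gives $\hat f(N,t)$ in terms of three independent initial values. Let $M(N,y)$ be the matrix with rows $u(N,t_i(y))$, and set $\ell(N,y)=u(N,t_0)M(N,y)^{-1}$. Finally, let ${\cal C}$ be the boundary of the region $|N|\ge R$, $|\arg N|\le3\pi/4$, oriented upwards, with $R$ large enough. Our results, at LO, NLO and NNLO, are the following.

\begin{itemize}
\item[(a)] Any $h_1,h_2,h_3\in H^{s'}$ are the data of exactly one solution. For $s<s'-\mu$ it obeys, at $t=t_0$,
\begin{equation}
\|f\|_s+\|G\|_{s-1}+\|\Sigma\|_{s-2}+\|q\|_{s-2}\le C\sum_i\|h_i\|_{s'} .\label{stab}
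\end{equation}

\item[(b)] If $\eta<1$ and $h_i\in L^2$, the structure function at $Q_0^2$ is, for $y<Y$, the inverse transform of
\begin{equation}
\hat f(N,t_0)=\int_0^Ydy\,e^{-Ny}\,\ell(N,y)\rho(y),\qquad
\rho=\sum_{l\ge0}(-K)^lh .\label{red}
\end{equation}
Here $(K\rho)(y)=\int_0^yK(y,y')\rho(y')dy'$, with
\begin{equation}
K(y,y')=\int_{\cal C}\frac{dN}{2\pi i}\,e^{N(y-y')}M(N,y)M(N,y')^{-1}.\label{K}
\end{equation}
The series converges faster than any geometric series.

\item[(c)] If also $\mu<1/2$, then
\begin{equation}
I\equiv\int_{x_0}^1g_1(x,Q_0^2)\,dx=\sum_i\int_{x_0}^1w_i\,g_1(x,Q_i^2(x))\,dx .\label{sum}
\end{equation}
The weights are square integrable in $y$, and depend only on the curves, $x_0$, $Q_0^2$ and $\as$. They are given by
\begin{equation}
w=\bar w\sum_{l\ge0}(-K)^l,\qquad
\bar w(y)=\int_{\cal C}\frac{dN}{2\pi iN}\,e^{N(Y-y)}\ell(N,y),\label{w}
\end{equation}
with $K$ acting to the left.

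\item[(d)] Data on two non-intersecting curves, neither of which passes through $(x_0,Q_0^2)$, are compatible with every value of $I$.
\end{itemize}

The conditions are mild. At LO, $\theta=\frac{16}{27}\ln[\as(Q_0^2)/\as(Q^2)]$, so $\eta<1$ allows the couplings at the same $x$ to differ by a factor of 5. If $Q_0^2$ lies above the curves, then $\mu<0$. In that case eq.~(\ref{stab}) bounds the $L^2$ error on $xg_1(x,Q_0^2)$ by a fixed multiple of the $L^2$ error on the data. Extracting the gluon costs one more derivative, and separating $\Sigma$ from $q$ costs two.

To prove these statements we first choose a basis of solutions adapted to large $N$. This is necessary because $q$ and $\Sigma$ evolve almost identically there. Let $[t_-,t_+]$ contain $t_0$ and the curves in its interior. Put $B=\frac54A_q$, $\omega=\gamma_{ns}-\gamma_{gg}=BL+O(1)$ and
\begin{equation}
E=\exp\int_{t_0}^t\gamma_{ns}\,dt',\qquad F=\exp\Big(-\int_{t_0}^t\omega\,dt'\Big),\qquad
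D(t,t')=\frac{F(t)}{F(t')} .
\end{equation}
Up to factors bounded above and below, $|E|=|N|^{-\theta}$ and $|F|=|N|^{-5\theta/4}$. For $t\ge t'$ we have $|D|\le C|N|^{-B_0(t-t')}$, where $B_0=\min B>0$.

By differentiation one checks that $(\Sigma,G)=E(\phi_1,\psi_1)$ and $EF(\phi_2,\psi_2)$ solve eqs.~(\ref{evol}) if
\begin{align}
\phi_1&=1+\int_{t_-}^t(\gamma_{ps}\phi_1+\gamma_{qg}\psi_1)\,dt', &
\psi_1&=\int_{t_-}^tD(t,t')\gamma_{gq}\phi_1\,dt',\nonumber\\
\phi_2&=-\int_t^{t_+}\!D(t',t)(\gamma_{ps}\phi_2+\gamma_{qg}\psi_2)\,dt', &
\psi_2&=1-\int_t^{t_+}\!\gamma_{gq}\phi_2\,dt' .\label{int}
\end{align}
All kernels here are $O(L^{2n}/N)$. For large $R$ the iteration therefore converges to functions analytic in the sector, and $\phi_1-1$ and $\psi_2-1$ are $O(L^{4n}/N^2)$.

We have $\partial_{t'}D=\omega(t')D$ and $\int_{t_-}^t|D|\,dt'=O(1/L)$. One integration by parts then gives, for smooth $k$,
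\begin{equation}
\int_{t_-}^tD(t,t')k(t')\,dt'=\frac{k(t)}{BL}+O(L^{-2})+O\big(L^{-1}|N|^{-B_0(t-t_-)}\big),
\end{equation}
and similarly from the other end. The last term integrates over $t$ to $O(L^{-2})$. Hence, uniformly away from $t_\pm$,
\begin{gather}
\psi_1=\frac{L^{2n-1}}N\Big[\frac{k_{gq}}B+O(1/L)\Big],\qquad
\phi_2=-\frac{L^{2n-1}}N\Big[\frac{k_{qg}}B+O(1/L)\Big],\nonumber\\
\phi_1=1+\frac{L^{4n-1}}{N^2}\big[\Omega(t)+O(1/L)\big],\qquad
\Omega(t)=\int_{t_-}^t\frac{k_{qg}k_{gq}}B\,dt' .
\end{gather}
The term with $\gamma_{ps}$ is part of the remainder, because it vanishes for $n=0$ and $2n\le4n-2$ otherwise. The function $\Omega$ is strictly monotonic.

We now take three solutions $(q,\Sigma,G)$, and list the corresponding $f$, with ${\cal E}=C_{ns}E$:
\begin{align}
X_1&=E\,(1,0,0), & f&={\cal E},\nonumber\\
X_2&=N^2L^{1-4n}E\,(-1,\phi_1,\psi_1), & f&={\cal E}\,[\Omega+O(1/L)],\label{basis}\\
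X_3&=NL^{1-2n}EF\,(0,\phi_2,\psi_2), & f&={\cal E}F\,[-k_{qg}/B+O(1/L)].\nonumber
\end{align}
By eqs.~(\ref{large}), $C_g$ and $C_{ps}$ contribute only to the remainders. Differentiating eqs.~(\ref{int}) shows that every $t$ derivative of $N^2(\phi_1-1)$, $N\psi_1$, $N\phi_2$ and $\psi_2$ is bounded by a power of $|L|$. The same then holds for the square brackets in eqs.~(\ref{basis}).

At $t_0$ the determinant of the three vectors is $N^3L^{2-6n}[1+o(1)]$. The change of basis and its inverse are thus analytic and polynomially bounded, and every solution is uniquely of the form $\sum_j\hat c_j(N)X_j$. We use this basis for $u$ and $M$. The quantities $\ell$ and $K$ do not depend on the choice.

The matrix $M$ now factorizes:
\begin{equation}
M={\rm diag}\big({\cal E}(t_i)\big)\;W\;{\rm diag}\big(1,1,F(t_1)\big),\qquad
W\to\begin{pmatrix}1&\Omega(t_1)&-k_{qg}/B\\1&\Omega(t_2)&0\\1&\Omega(t_3)&0\end{pmatrix}.\label{fact}
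\end{equation}
The limit $|N|\to\infty$ is uniform in $y$. The zeros appear because $F(t_i)/F(t_1)\to0$ for $i>1$. Since $\Omega(t_2)\ne\Omega(t_3)$, the limiting matrix is invertible. Hence $W$ and $W^{-1}$ are bounded for large $R$.

Next we invert the map from $c$ to the data. Moments do not diagonalize it, because $M$ depends on $y$. We use the parametrix method with a large parameter \cite{Shubin}, and give the estimates in full.

Continue the curves slightly beyond $[0,Y]$. Compose them with a smooth periodic function that equals $y$ on $[0,Y]$ and takes values in a small neighbourhood of that interval. This makes them periodic and changes $\mu$ and $\eta$ arbitrarily little. We say that a function $a(N,y)$, analytic in the sector and periodic in $y$, has order $m(y)$ if
\begin{equation}
|\partial_y^ja|\le C_{j,\epsilon}|N|^{m(y)+\epsilon}\qquad\mbox{for all }j\ge0,\ \epsilon>0 .
\end{equation}
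Orders add in products. By Cauchy's inequality, $\partial_N$ lowers the order by one in a slightly smaller sector. We shrink the sector finitely many times, always keeping $|\arg N|\le3\pi/4$ inside it. Put $\chi_1=\chi_2=0$ and $\chi_3=\frac54\theta_1$. Then eq.~(\ref{fact}) gives
\begin{equation}
M_{ij}\mbox{ of order }-\theta_i-\chi_j,\qquad
(M^{-1})_{ji}\mbox{ of order }\theta_i+\chi_j .\label{orders}
\end{equation}

For $\lambda\ge\max(R,1)$ define
\begin{equation}
\Op(a)c=\int_{{\rm Re}N=\lambda}\frac{dN}{2\pi i}\,e^{Ny}a(N,y)\hat c(N),\qquad
\|c\|_{s,\lambda}^2=\int_{{\rm Re}N=\lambda}|N|^{2s}|\hat c|^2|dN| .
\end{equation}
The data are $h=\Op(M)c$, which also defines them when $f$ is not continuous. For fixed $\lambda$, the norm $\|\cdot\|_{s,\lambda}$ induces on $y<Y$ a norm equivalent to $\|\cdot\|_s$.

Expand $a=\sum_\nu a_\nu(N)e^{i\nu y}$, and take a constant $m>\max m(y)$. Then $|\partial_N^ka_\nu|\le C(1+|\nu|)^{-j}|N|^{m-k}$ for every $j$. Multiplication by $e^{i\nu y}$ shifts $N$ by $i\nu$, and has norm at most $(1+|\nu|)^{|s|}$. Therefore $\|\Op(a)c\|_{s-m,\lambda}\le C\|c\|_{s,\lambda}$, with $C$ independent of $\lambda$. We say that such an operator loses $m$ derivatives. Each $a_\nu$ is analytic and polynomially bounded in a right half-plane. So $\Op(a)$ is also causal: it preserves the property of vanishing to the left of a given $y$.

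Let $b$ be a second such function, with constant $m'$. In $\Op(a)\Op(b)$, the term with frequencies $\nu,\nu'$ contains $a_\nu(N+i\nu')b_{\nu'}(N)$. Expand the first factor in $\nu'$, keeping $J$ terms. The Taylor remainder is at most $C(1+|\nu|)^{-j}(1+|\nu'|)^{J+|m-J|}|N|^{m-J}$, and the rapid decrease of $b_{\nu'}$ makes the sums converge. Thus
\begin{equation}
\Op(a)\Op(b)-\sum_{k<J}\frac1{k!}\Op\big(\partial_N^ka\,\partial_y^kb\big)
\quad\mbox{loses }m+m'-J\mbox{ derivatives}.\label{comp}
\end{equation}

Starting from $b_0=b'_0=M^{-1}$, define
\begin{equation}
b_l=-M^{-1}\sum_{k=1}^l\frac{\partial_N^kM\,\partial_y^kb_{l-k}}{k!},\qquad
b'_l=-\sum_{k=1}^l\frac{\partial_N^kb'_{l-k}\,\partial_y^kM}{k!}\,M^{-1}.
\end{equation}
By induction and eq.~(\ref{orders}), their $ji$ entries have order $\theta_i+\chi_j-l$. Let $b$ and $b'$ be the sums over $l<J$. The recursions cancel the successive terms in eq.~(\ref{comp}), so that
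\begin{equation}
\Op(M)\Op(b)=1+{\cal R},\qquad \Op(b')\Op(M)=1+{\cal R}' .
\end{equation}
For $J$ large enough, ${\cal R}$ and ${\cal R}'$ gain one derivative. As $|N|\ge\lambda$, their norms are at most $C/\lambda$. For large $\lambda$, both $1+{\cal R}$ and $1+{\cal R}'$ then have causal inverses, given by geometric series.

It follows that $c=\Op(b)(1+{\cal R})^{-1}h$ reproduces any given data, and $\|c\|_s\le C\|h\|_{s'}$ for $s<s'-\mu$. Conversely, if $\Op(M)c$ vanishes for $y<Y$, so does $(1+{\cal R}')c$, and hence so does $c$. Finally, eqs.~(\ref{basis}) show that at $t_0$ the coefficients of $\hat c$ in $f$, $G$, $\Sigma$ and $q$ have orders at most $0$, $1$, $2$ and $2$. This proves (a).

For (b), we treat each point of the curves as a source, and try
\begin{equation}
\hat c(N)=\int_0^Ydy'\,e^{-Ny'}M(N,y')^{-1}\rho(y'),\qquad\rho\in L^2 .
\end{equation}
A similar approximate inversion is used for Abel equations of variable order \cite{Abel}. Let $r=y-y'>0$. Write $M(N,y)-M(N,y')$ as the integral of $\partial_yM$ and use eq.~(\ref{orders}). Since $\theta_i$ and $\chi_j$ are Lipschitz functions,
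\begin{equation}
\big|M(N,y)M(N,y')^{-1}-1\big|\le C\,r\,|N|^{\eta+\epsilon+C'r}.\label{diff}
\end{equation}
The unit matrix gives no contribution to eq.~(\ref{K}). On the rays of ${\cal C}$ we have $|e^{Nr}|=e^{-r|N|/\sqrt2}$, and $r^{-C'r}$ is bounded. Therefore
\begin{equation}
|K(y,y')|\le Cr^{-\eta-\epsilon},\qquad
\|K^l\|_{L^2\to L^2}\le\frac{C^l}{\Gamma\big(1+l(1-\eta-\epsilon)\big)} ,\label{Kbound}
\end{equation}
where we choose $\epsilon<1-\eta$. The second bound follows by convolving the first with itself $l$ times.

To compute $\Op(M)c$, insert a factor $(1+N/\Lambda)^{-J}$, with $J$ large enough for absolute convergence. The region $y'>y$ gives zero, on closing the contour to the right. For $y'<y$, the unit matrix gives a smoothed $\rho$, which tends to $\rho$ as $\Lambda\to\infty$. In the remaining term we deform the contour to ${\cal C}$, where the inserted factor is bounded uniformly in $\Lambda$. By eq.~(\ref{diff}) and dominated convergence, this term tends to $K\rho$. Hence $\Op(M)c=\rho+K\rho$ for $y<Y$. The series in eq.~(\ref{red}) solves $\rho+K\rho=h$, and the uniqueness in (a) proves (b).

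For (c), note that $\ell$ has order at most $\mu$. This gives $|\bar w|\le C(Y-y)^{-\max(\mu,0)-\epsilon}$, which is square integrable. By eq.~(\ref{Kbound}), $w$ is square integrable too. By (a), $f(\cdot,t_0)$ lies in some $H^s$ with $s>-1/2$, and on such a space integration over $y<Y$ is continuous. Integrating eq.~(\ref{red}) with the same regulator gives $I=\int\bar w\rho\,dy=\int wh\,dy$, which is eq.~(\ref{sum}).

For (d), choose $\delta$ so that the two curves avoid the line $t=t_0$ on $[Y-\delta,Y]$. Move the origin to $Y-\delta$ and apply (a), with this line as the third curve. We obtain a smooth solution that vanishes for $y<Y-\delta$ and has zero data on both curves. At $t_0$ its $f$ is any prescribed smooth bump inside $(Y-\delta,Y)$. Adding multiples of this solution changes $I$ at will, which proves (d). Small multiples also preserve any strict positivity bounds on continuous input densities. Thus the need for information on the gluon in ref.~\cite{ANR} is unavoidable when a single curve is used.

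The proofs of (a)--(c) used only the form of eq.~(\ref{fact}) and the invertibility of the limit of $W$. They therefore cover all the cases in table~1.

For $g_1^p-g_1^n$ measured on one curve, $M={\cal E}$ is a number. Then $\eta=0$, $\mu=\max\theta_1$, and only the first term of eq.~(\ref{stab}) is present.

With several targets we separate $\Delta q_3$ from $\Delta q_8$, which adds a column $\iota_i{\cal E}(t_i)$ to $M$. Suppose that curve 1 lies below the other three. Suppose also that curves 2 and 3 belong to the same target and do not intersect, and that curve 4 belongs to a different target. The limit of $\det W$ is then a non-zero multiple of $(\iota_4-\iota_2)[\Omega(t_3)-\Omega(t_2)]$, and does not vanish.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|l|}\hline
Data & Curves & Determined for $x>x_0$ & Row $i$ of $\lim W$\\ \hline\hline
$g_1^p-g_1^n$ & 1 & $\Delta u-\Delta d$ & $(1)$\\ \hline
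one target & 3 & $q,\ \Delta\Sigma,\ \Delta g$ & $(1,\Omega(t_i),-\delta_{i1}k_{qg}/B)$\\ \hline
several targets & 4 & $\Delta u,\ \Delta d,\ \Delta s,\ \Delta g$ & $(\iota_i,1,\Omega(t_i),-\delta_{i1}k_{qg}/B)$\\ \hline
\end{tabular}
\caption{Sets of curves on which the data can be prescribed freely and determine the solution. Quark densities include the antiquarks.}
\end{table}

The argument so far allows $\det M$ to have zeros inside $|N|<R$. Zeros with ${\rm Re}\,N>0$ would give terms in the kernels that grow as powers of $x'/x$, and could make the constants very large. For one target at LO we can exclude them.

Write the anomalous dimensions as $(\as/2\pi)P$, and let $\tau=\int_{t_0}^t(\as/2\pi)\,dt'$. In the basis $(q,\Sigma,G)$ we have $u=u_0e^{\tau P}$, with $u_0=(1,1,0)$. The determinant with rows $u_0$, $u_0P$, $u_0P^2$ equals $-P_{qg}^2P_{gq}$. Express $e^{\tau P}$ as a quadratic polynomial in $P$, and let $\gamma_j$ be the eigenvalues of $P$. The Harish-Chandra--Itzykson--Zuber formula \cite{HCIZ} for $\det(e^{\tau_i\gamma_j})$ then gives
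\begin{equation}
\det M=-\frac12P_{qg}^2P_{gq}\prod_{i<j}(\tau_j-\tau_i)
\int_{U(3)}dU\,\exp\Big(\sum_{i,j}\tau_i|U_{ij}|^2\gamma_j\Big),\label{det}
\end{equation}
where $dU$ is the normalized Haar measure. The entries are \cite{AP}
\begin{gather}
P_{qg}=\frac{3N}{(N+1)(N+2)},\qquad P_{gq}=\frac{4(N+3)}{3(N+1)(N+2)},\nonumber\\
P_{qq}-P_{gg}=\frac{10}3S_1(N+1)-\frac{32}{3(N+1)(N+2)}-\frac52 ,
\end{gather}
with $S_1$ the harmonic sum.

For ${\rm Re}\,N\ge0$ we have $|{\rm Im}\,S_1(N+1)|\le\pi/2$, by comparing its series with an integral. The maximum principle gives $|{\rm Im}\,[(N+1)(N+2)]^{-1}|\le3/8$. Also $|P_{qg}P_{gq}|\le4\cdot\frac12\cdot\frac34=\frac32$, so each $\gamma_j$ lies within $\sqrt{3/2}$ of $P_{qq}$ or $P_{gg}$. The imaginary parts of the eigenvalues therefore differ by at most $5\pi/3+4+\sqrt6<12$.

The matrix $|U_{ij}|^2$ is doubly stochastic. The phase of the integrand in eq.~(\ref{det}) thus lies between its values for the two opposite orderings of the ${\rm Im}\,\gamma_j$, which differ by less than $12(\tau_3-\tau_1)$. If $\tau_3-\tau_1\le1/4$, the integrand stays in an open half-plane and the integral cannot vanish. Hence $M^{-1}$ is analytic for ${\rm Re}\,N>0$. With one-loop running, this condition allows the couplings at the same $x$ to differ by a factor of 3.

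This property carries over to higher orders if they are expanded in the usual way. Multiply the N$^k$LO terms by $\xi^k$, keep the function $\as(t)$ fixed, and work with power series truncated at $\xi^n$. Build the basis from eqs.~(\ref{int}), with the LO normalizations in eqs.~(\ref{basis}). Each power of $\xi$ brings only further powers of $L$. Every coefficient of $M$ therefore has the orders in eq.~(\ref{orders}), with the LO $\theta$.

The system for the coefficients of $c$ is block triangular, with the LO matrix on the diagonal. Its inverse has the orders in eq.~(\ref{orders}) as well, so (a)--(c) hold coefficient by coefficient. Only the LO matrix is inverted, and no new poles arise for ${\rm Re}\,N>0$. This version uses only the powers of $N$ in eqs.~(\ref{large}) and not the higher-order leading coefficients. It applies at any order at which those powers persist.

For the Bjorken integral at LO there is a family of curves on which the weight has a closed form. Take $\tau=pr$, with $r=\ln(x/x_0)$ and $p\ge0$, so that $Q_0^2=Q^2(x_0)$. Then
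\begin{equation}
w=\frac1r\int_{\cal C}\frac{dN}{2\pi i}\,\frac{e^{r[N-pP_{qq}(N)]}}{N^2}.\label{ballot}
\end{equation}
Indeed, $Z=N-pP_{qq}(N)$ can be inverted at large $|N|$. An integration by parts shows that eq.~(\ref{ballot}) has Laplace transform $1/N(Z)$. For a smooth solution, the data are
\begin{equation}
h(Y-r)=\int_{{\rm Re}N=\lambda}\frac{dN}{2\pi i}\,e^{NY-rZ(N)}\hat f(N,t_0),
\end{equation}
which vanishes for $r>Y$. Integrating against $w$ over $r>0$ replaces $e^{-rZ}$ by $1/N$, and gives $I$. Equation~(\ref{ballot}) is the ballot formula of Tak\'acs \cite{Takacs} continued to negative evolution time.

With $z=x_0/x$, its expansion in $p$ is
\begin{equation}
w=1+\frac{4p}3\Big[\frac{\pi^2}3-2\,{\rm Li}_2(z)-(1-z)-\frac{1-z^2}4\Big]+O(p^2).
\end{equation}
The first-order term corresponds to the linearized correction of ref.~\cite{ANR}, now applied directly to the data. For $Q^2\propto x$ the local slope is $p=\as/2\pi$. The first-order term then tends to $1.36\,\as/\pi$ for $x\gg x_0$, the same size as the one-loop correction to the sum rule.

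We finally turn to the errors. Suppose that the $h_i$ carry independent Gaussian white noise, with variance densities $\sigma_i^2(y)$ bounded above and below. The right-hand side of eq.~(\ref{sum}) is then an unbiased estimator of $I$, with variance
\begin{equation}
V=\sum_i\int_0^Yw_i^2\sigma_i^2\,dy .
\end{equation}
By (a), $h_i+\kappa\sigma_i^2w_i$ are the data of a solution for every real $\kappa$. Along this family, both $dI/d\kappa$ and the Fisher information equal $V$. The Cram\'er--Rao inequality then shows that no estimator that is unbiased for all solutions has a smaller variance. A fit to the same data can obtain a smaller error only through additional assumptions.

Real data come in bins and stop short of $x=1$. Interpolated data $\tilde h$ shift $I$ by at most $\|w\|_0\|h-\tilde h\|_0$. By $|g_1|\le F_1$, the unmeasured large-$x$ region contributes at most $\sum_i\int|w_i|F_1\,dx$ over that region.

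In conclusion, the reduction of $g_1$ to a common $Q^2$ has an exact solution which needs neither a parametrization nor a model of $\Delta g$. One curve suffices for the Bjorken integral above $x_0$. For the Ellis-Jaffe integral from a single target, three curves suffice and two do not. These are statements about the fixed-order, leading-twist equations. They do not address power corrections, heavy-flavour thresholds or the region $x<x_0$. We have analysed no data, and have not evaluated the constant in eq.~(\ref{stab}) or the three-curve weights numerically. We expect the statistical cost of eliminating the gluon to be large when the curves are close together. For any proposed set of beam energies that meets the conditions of (c), this cost is given by $V$ and can be computed before data are taken.

\end{document}
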